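\documentclass[prl,twocolumn,floatfix,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\tq{\theta_{\rm QCD}}
\def\mI{\mathcal{I}}
\def\GeV{~{\rm GeV}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\head}[1]{\medskip\noindent\underline{\textbf{\textit{#1}}}}

\begin{document}

\title{A Gauged $\pmb{\nu}$ Solution to the Strong CP Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a solution to the strong CP problem that relies on gauge invariance alone. No global symmetry, CP or parity is imposed, there is no axion, and every allowed Planck suppressed operator may have an arbitrary phase. An anomaly free $U(1)$, together with a product of color groups, makes CP an accidental symmetry of the renormalizable theory. Dilute small instantons generate the up quark mass and six vector-like mass terms, and the quark masses and mixings are reproduced in closed form. The CKM phase enters $\tq$ only at three loops or through power corrections, at an estimated level below $10^{-16}$, compared with $10^{-11}$--$10^{-10}$ in the existing product group model. The same $U(1)$ suppresses the Dirac neutrino masses and gives $\tq\simeq (m_\nu/v)^{4/3}/y_u\simeq 6\times10^{-12}$ for coefficients of order one. This removes the per mille suppression of couplings needed in the original $\nu$ solution, and places the neutron electric dipole moment near $3\times 10^{-27}\,e$~cm.
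\end{abstract}

\maketitle

\head{Introduction.}
The quark sector of the Standard Model (SM) has two CP-violating parameters. One is the CKM phase, which is of order one. The other combines the coefficient $\theta$ of the gluon topological term with the quark mass matrix,
\beq
\tq=\theta+\arg\det M_q .
\eeq
The limit on the neutron electric dipole moment (nEDM), $|d_n|<1.8\times10^{-26}\,e$~cm~\cite{Abel}, and the recent lattice result $|d_n|=5.0(4)(8)\times10^{-16}\,|\tq|\,e$~cm~\cite{Blum} imply
\beq
|\tq|\lesssim 3.6\times10^{-11}.
\label{eq:bound}
\eeq
Explaining this disparity is the strong CP problem.

An economical explanation is that the up quark mass is generated by instantons~\cite{massless}. Write $m_u=m_u^{\rm inst}+m_u^H$, where $m_u^H$ comes from a bare Yukawa coupling. In the canonical basis, where $\theta=0$ and the other masses are positive, $m_u^{\rm inst}$ is real and $\tq\simeq\mI[m_u^H]/|m_u|$. Carena {\it et al.}~\cite{Carena} proposed that $m_u^H$ and the Dirac neutrino masses are suppressed by one seesaw mechanism, which ties the nEDM to $m_\nu$. Since ordinary QCD instantons are now known to be insufficient~\cite{Alexandrou}, this $\nu$ solution must use its second option, the small instantons of the $SU(3)^N$ model of Agrawal and Howe~\cite{AH}.

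Four difficulties remain. First, the $\mathcal{Z}_4$ symmetry that forbids the up quark Yukawa coupling has a color anomaly, so it cannot be gauged as it stands and must be postulated. Second, $m_u^H\sim m_\nu$ is far too large. The condition on the seesaw couplings found in Ref.~\cite{Carena}, rescaled to \Eq{eq:bound}, is
\beq
|\mI[Y_u]|\lesssim 1.4\times10^{-3}\,Y_\nu .
\label{eq:old}
\eeq
Third, instantons must generate $y_u/y_d\simeq0.4$. This takes $\alpha\simeq0.45$--$0.85$, where the dilute gas picture is only qualitative~\cite{AH}. Fourth, the CKM phase leaks into the instanton amplitudes and induces $\tq\sim10^{-11}$--$10^{-10}$~\cite{Carena,AH}. This is comparable to \Eq{eq:bound} and obscures the connection with $m_\nu$.

Later work has obtained quark masses from small instantons in composite Higgs models~\cite{GKS} and in color-flavor unification~\cite{CHK,DK}. The unified models can tolerate Planck suppressed operators, but they impose the anomalous symmetry on the renormalizable couplings and leave a detailed flavor model open. Other constructions use a new confining group~\cite{confining}, and with a mirror copy of QCD the anomalous symmetry can be accidental~\cite{FH}.

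In this Letter we remove all four difficulties in one model. Several ingredients are borrowed. The product group, including sites that carry only a massless vector-like quark, comes from Ref.~\cite{AH}, and the link to Dirac neutrinos from Ref.~\cite{Carena}. Accidental anomalous symmetries were used for the up quark in Ref.~\cite{BNS} and for the axion in Ref.~\cite{BarrSeckel}. Our down quark mass matrix has the Nelson-Barr form~\cite{NB}. The new step is to obtain that form, with the correct phases, without assuming CP: instantons supply its vector-like masses, while gauge invariance confines the CKM phase to mass terms five orders of magnitude below the instanton scale. To our knowledge, this is the first small instanton solution with a realistic CKM matrix that needs neither an axion nor an imposed global symmetry.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{c|ccccc|l}
site & $q$ & $u^c$ & $d^c$ & $D$ & $D^c$ & $(\chi,\chi^c)$\\ \hline
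1 & $0$ & $-4$ & $0$ & & & $4\times(1,0)$\\
2 & $-3$ & $3$ & $3$ & $0$ & $8$ & $8\times(0,-1)$\\
3 & $3$ & $-3$ & $-3$ & $-1$ & $9$ & $8\times(1,-2)$\\
4, 5 & & & & $0$ & $8$ & $8\times(0,-1)$\\
6 & & & & $0$ & $8$ & $7\times(0,-1),\ (-3,2)$\\
7 & & & & $0$ & $8$ & $8\times(-12,11)$
\end{tabular}
\end{ruledtabular}
\caption{$U(1)_X$ charges of the colored left-handed Weyl fermions. The fields $q,D,\chi$ are triplets of their site and the others are antitriplets. The pairs $(D,D^c)$ and $(\chi,\chi^c)$ are weak singlets with opposite hypercharges: $Y(D)=-1/3$, while $Y(\chi)=0$ except on site 7, where $Y(\chi)=-2/3$.}
\label{tab:charges}
\end{table}

\head{A Model with Accidental CP.}
The gauge group is
\beq
SU(3)^7\times SU(2)_L\times U(1)_Y\times U(1)_X\times\mathcal{Z}_3 ,
\eeq
where $\mathcal{Z}_3$ is lepton number modulo three and forbids Majorana masses. We call the $SU(3)_s$ factors sites. They are broken to the diagonal color group by six link fields $\Sigma_{12}$, $\Sigma_{23}$ and $\Sigma_{k3}$ ($k=4,\dots,7$), with $\Sigma_{ss'}\sim(\bar{\bf 3}_s,{\bf 3}_{s'})$. The links form a tree. Each link, and a singlet scalar $S$, has $X=1$. The Higgs doublet $H$ and the leptons $L,e^c$ have $X=0$, and three right-handed neutrinos $\nu^c$ have $X=(-3,-3,6)$. The colored fermions are listed in Table~\ref{tab:charges}.

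All gauge anomalies cancel. Those not involving $X$ cancel as in the SM. The light quarks contribute $-4$ to $SU(3)_1^2X$ and $8$ to each other $SU(3)_s^2X$, and the $\chi$ pairs contribute the opposite. The gravitational anomaly then vanishes because the $\nu^c$ charges sum to zero, and $SU(2)^2X$ vanishes because the $q$ charges do. The remaining sums are
\begin{align}
XY^2:&\quad \left(-\tfrac{16}{3}\right)_{u}+16_{D}-\left(\tfrac{32}{3}\right)_{\chi}=0,\nonumber\\
X^2Y:&\quad 18_q-68_{u}+18_{d}+400_D-368_\chi=0,\\
X^3:&\quad -192_{u}+9864_D+162_{\nu}-9834_\chi=0 .\nonumber
\end{align}
The $\mathcal{Z}_3$ acts vectorially, and its mixed anomalies are multiples of three.

The renormalizable fermion couplings can be read from the table. The bilinears $q_1u_1^c$, $q_2D_2^c$ and $q_3D_3^c$ have $X=-4,5,12$ and cannot couple to $H$. The bilinears $D_2d_2^c$, $D_3d_3^c$ and $D_sD_s^c$ have $X=3,-4,8$, so they have neither a bare mass nor a Yukawa coupling to $S$. The Yukawa couplings to a link allowed by color and hypercharge have $X\in\{\pm1,-2,6,10\}$ for the light quarks and $X\in\{\pm1,2,-4\}$ for the $\chi$ fields, so none is invariant. What remains is
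\begin{align}
-\mathcal{L}={}&y_c\,q_2u_2^cH+y_t\,q_3u_3^cH+\sum_{i=1}^3\lambda_i\,q_id_i^cH^\dagger+LY_ee^cH^\dagger\nonumber\\
&+S^*\chi_1h_1\chi_1^c+\sum_{s=2}^7S\,\chi_sh_s\chi^c_s+h.c.
\label{eq:L}
\end{align}
Every site thus has one fermion, $u_1^c$ or $D_s^c$, with gauge interactions only.

On a tree, the centers of the $SU(3)_s$ rotate each link independently by a cube root of unity. A scalar operator therefore contains each link a net multiple of three times. Since $\det\Sigma$ has $X=3$, the renormalizable potential depends only on $H^\dagger H$, $|S|^2$, ${\rm Tr}\,P$ and ${\rm Tr}\,PP'$, where $P,P'$ are Hermitian matrices $\Sigma^\dagger\Sigma$ or $\Sigma\Sigma^\dagger$ acting on the same site. These invariants are real and CP even. We also keep, for each link, the leading operator that depends on its phase,
\beq
V\supset-\,c_\Sigma\,S^{*3}\det\Sigma/\Lambda^2+h.c.,
\label{eq:det}
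\eeq
where $\Lambda=2.4\times10^{18}\GeV$ is the cutoff.

{\it This theory conserves CP for all values of its couplings.} To prove it, rephase each link to make $c_\Sigma>0$. Make $h_s$ and $Y_e$ diagonal and positive by unitary rotations, and make $y_c,y_t,\lambda_i$ positive by rephasing $u^c_{2,3}$ and $d_i^c$. Next, rephase $u_1^c$ and the six $D_s^c$ to set all seven vacuum angles $\theta_s$ to zero. This changes none of the couplings above. Finally, remove the $SU(2)_L$ angle by a lepton number rotation. Abelian angles have no effect on local physics, and every other parameter is now real.

We take positive ${\rm Tr}\,P^2$ couplings and sufficiently weak couplings between different links. At the minimum each link is then proportional to a unitary matrix, and \Eq{eq:det} makes its determinant positive. Because the tree has no closed loop, a gauge transformation gives
\beq
\langle S\rangle=\epsilon\Lambda>0,\qquad \langle\Sigma\rangle=f\,{\bf 1},\quad f>0,
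\eeq
so the vacuum conserves CP as well. For simplicity we use the same $f$ for all links. We write $\xi=f/\Lambda$ and $\langle H^0\rangle=v=174\GeV$.

We now allow every gauge invariant operator, with a complex coefficient $c$ of at most order one. An operator of light fields with dimension $n$ and charge $X$ appears multiplied by $c\,\epsilon^{|X|}\Lambda^{4-n}$~\cite{FN}. In particular, $LH\nu^cS^3$ and $q_1u_1^cHS^4$ give
\beq
m_\nu=|c_\nu|\,\epsilon^3v,\qquad m_u^H=c_u\,\epsilon^4v .
\label{eq:mnumu}
\eeq
For $m_\nu=0.05$~eV and $|c_\nu|=1$ one finds $\epsilon=6.6\times10^{-5}$ and $\langle S\rangle=1.6\times10^{14}\GeV$. We take $h_s\sim0.1$ and $f=2\times10^9\GeV$, so the $\chi$ fields decouple well above $f$. The phase of $S$ is eaten, and the link phases acquire masses $(3c_\Sigma\epsilon^3\Lambda f)^{1/2}\sim6\times10^7\GeV$. No light pseudoscalar remains.

\head{Instanton Induced Masses.}
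Instantons respect $U(1)_X$ but do not pay powers of $\epsilon$. Their factors of $S$ come from the $\chi$ zero modes, and for instanton sizes $\rho\gg1/m_\chi$ these factors are absorbed into the low energy gauge coupling. This is how a gauge symmetry can suppress $m_u^H$ without suppressing $m_u^{\rm inst}$.

Consider a site with $n_s$ light Dirac flavors and $\ell_s$ links. To first order in the fermion bilinears, its instantons generate~\cite{tHooft,constrained}
\begin{align}
\Delta\mathcal{L}&=\int\frac{d\rho}{\rho^5}\,d_s(\rho)\prod_{j=1}^{n_s}\Big(m_j\rho-\frac{4\pi^2}{3}\rho^3\psi_j\psi_j^c\Big)+h.c.,\nonumber\\
d_s(\rho)&=C_s\,x_s^6\,e^{-x_s}(\mu\rho)^{b_s}\,e^{-4\pi^2\ell_sf^2\rho^2}.
\label{eq:thooft}
\end{align}
Here $x_s=8\pi^2/g_s^2(\mu)$, $b_s=11-\frac23n_s-\frac12\ell_s$, and $C_s=2.5\times10^{-3}e^{0.292n_s-0.438\ell_s}$ in the $\overline{\rm MS}$ scheme~\cite{tHooft,RS}. The Gaussian arises because each link supplies two doublets of the instanton $SU(2)$, each costing an action $2\pi^2f^2\rho^2$.

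On sites 2 and 3 the zero modes of the SM quarks are closed by a Higgs loop. The zero mode density is $p(z)=2\rho^2/[\pi^2(z^2+\rho^2)^3]$, and its convolution with the massless propagator $\Delta$ is $1/[4\pi^2(z^2+\rho^2)]$. Hence
\beq
\int\!\!\int p\,\Delta\,p=\frac{1}{12\pi^2\rho^2},\qquad \int p^2=\frac{1}{5\pi^2\rho^4},
\label{eq:overlap}
\eeq
where the second integral will be needed later. Summing over both components of $H$, the two mass factors on site 2 become $y_c\lambda_2/6\pi^2$, and similarly on site 3.

The $\rho$ integrals converge at both ends. Define $a_1=b_1/2$ and $a_s=(b_s-1)/2$ for $s\geq2$, and evaluate $x_s$ at the peak of the integrand, $\mu_s=2\pi f\sqrt{\ell_s/a_s}$. The up quark Yukawa coupling and the mass terms $m_sD_sD_s^c$ are then
\begin{align}
y_u&=r_1\lambda_1,& m_2&=r_2\mu_2\,\frac{y_c\lambda_2}{6\pi^2},\nonumber\\
m_k&=r_k\mu_k,& m_3&=r_3\mu_3\,\frac{y_t\lambda_3}{6\pi^2},
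\label{eq:masses}
\end{align}
with $k=4,\dots,7$ and
\beq
r_s=\kappa_s\,x_s^6e^{-x_s},\qquad \kappa_s=\frac{2\pi^2}{3}\,C_s\,\Gamma(a_s)\,a_s^{-a_s}.
\label{eq:r}
\eeq
The reality of these parameters follows from CP and holds to all orders in loops and instantons. Equation~(\ref{eq:masses}) also shows that they are positive, so that $\tq=0$ rather than $\pi$.

Note that $r_1$ never exceeds $\kappa_1 6^6e^{-6}\simeq0.03$. A ratio $y_u/y_d\simeq0.4$ is therefore out of reach of this approximation. We avoid that obstacle by taking $\lambda_1\gg y_d$, which the mixing described next makes possible.

\head{Quark Mixing.}
The operators $D_2\Sigma_{12}^\dagger d_1^cS$, $D_3\Sigma_{23}^\dagger d_2^cS^*$, $D_2d_2^cS^{*3}$, $D_3d_3^cS^4$ and $D_s\Sigma_{s3}d_3^cS^2$ generate complex mass terms $B_{si}D_sd_i^c$. For unit coefficients their sizes are
\begin{align}
B_{21},B_{32}&\sim\epsilon f=130~{\rm TeV},& B_{22}&\sim\epsilon^3\Lambda=690~{\rm TeV},\nonumber\\
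B_{23},B_{k3}&\sim\epsilon^2f=9\GeV,& B_{33}&\sim\epsilon^4\Lambda=46\GeV .
\label{eq:Bsize}
\end{align}
All other entries are below $10^{-8}\GeV$. None of these operators contains $u_1^c$ or $D_s^c$, so the $\theta_s$ can still be removed. The up quark mass matrix remains diagonal, while
\beq
\mathcal{M}_d=\begin{pmatrix}\lambda v&0\\ B&m\end{pmatrix},\qquad \det\mathcal{M}_d=v^3\prod_i\lambda_i\prod_sm_s>0 ,
\label{eq:Md}
\eeq
with $\lambda$ and $m$ diagonal. Thus $\tq=0$ at tree level for any $B$.

The light antiquarks span the null space of $(B\;\,m)$. It consists of the vectors $(w,-m^{-1}Bw)$, whose squared norm is $w^\dagger Zw$ with $Z=1+B^\dagger m^{-2}B$. The SM Yukawa matrix is therefore $Y_d=\lambda Z^{-1/2}$, and
\beq
G\equiv(Y_dY_d^\dagger)^{-1}=\lambda^{-2}+(m^{-1}B\lambda^{-1})^\dagger(m^{-1}B\lambda^{-1}).
\label{eq:G}
\eeq
The matrix $G$ is fixed by the down quark masses and the CKM matrix $V$.

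Equation~(\ref{eq:G}) can be solved exactly. Choose any $\lambda_1,\lambda_2>y_b$. Since $G\geq y_b^{-2}$, the matrix $G-{\rm diag}(\lambda_1^{-2},\lambda_2^{-2},0)$ is positive definite. It can therefore be written as $R^\dagger R$, with $R$ upper triangular and $R_{ii}>0$. Then
\begin{gather}
B_{2i}=m_2R_{1i}\lambda_i,\qquad B_{3i}=m_3R_{2i}\lambda_i,\nonumber\\
\lambda_3^2=R_{33}^{-2}\Big(1+\sum_k|B_{k3}/m_k|^2\Big)
\label{eq:fit}
\end{gather}
is a solution. It has $B_{31}=0$, as the gauge symmetry requires. To leading order in the hierarchies, $\lambda_3\simeq y_b$ and
\begin{gather}
|B_{21}|\simeq m_2\frac{\lambda_1}{y_d},\quad |B_{32}|\simeq m_3\frac{\lambda_2}{y_s},\quad \Big|\frac{B_{22}}{B_{21}}\Big|\simeq|V_{cd}|\frac{\lambda_2}{\lambda_1},\nonumber\\
\Big|\frac{B_{23}}{B_{21}}\Big|\simeq|V_{td}|\frac{y_b}{\lambda_1},\qquad \Big|\frac{B_{33}}{B_{32}}\Big|\simeq|V_{cb}|\frac{y_b}{\lambda_2}.
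\end{gather}
The down and strange masses arise from a seesaw, a regime studied for Nelson-Barr models in Ref.~\cite{seesaw}.

As a benchmark we use the approximate SM couplings near the scale $f$, $(y_u,y_c,y_t)=(3\times10^{-6},1.7\times10^{-3},0.5)$ and $(y_d,y_s,y_b)=(7\times10^{-6},1.4\times10^{-4},7\times10^{-3})$. We choose $\lambda_1=\lambda_2=0.1$ and $|B_{21}|=|B_{32}|\equiv M=10$~TeV. Then $|B_{22}|\simeq2.3$~TeV, $|B_{23}|\simeq6\GeV$ and $|B_{33}|\simeq30\GeV$, all within the sizes in \Eq{eq:Bsize}. The smallest coefficient, $3\times10^{-3}$ for $B_{22}$, is set by the Cabibbo angle and is not needed to suppress $\tq$. Table~\ref{tab:bench} gives the resulting gauge couplings. All seven lie in the range $\alpha=0.27$--$0.31$, and $r_s\leq3\times10^{-5}$, so the instanton gas is very dilute.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
site & $(n_s,\ell_s)$ & $b_s$ & $10^4\kappa_s$ & $\mu_s/f$ & generates & $x_s$\\ \hline
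1 & $(2,1)$ & $55/6$ & 2.3 & 2.93 & $y_u=3\times10^{-6}$ & 20.0\\
2 & $(3,2)$ & $8$ & 6.8 & 4.75 & $m_2=0.7$ GeV & 21.8\\
3 & $(3,5)$ & $13/2$ & 4.4 & 8.47 & $m_3=14$ GeV & 22.0\\
4--7 & $(1,1)$ & $59/6$ & 2.1 & 2.99 & $m_k=12$ TeV & 23.6
\end{tabular}
\end{ruledtabular}
\caption{Benchmark solution of Eqs.~(\ref{eq:masses}) and (\ref{eq:r}) for $f=2\times10^9$~GeV.}
\label{tab:bench}
\end{table}

These couplings must also reproduce the QCD coupling $g_c$. By the matrix-tree theorem, the squared masses of the six heavy vector octets have product $f^{12}\prod_sg_s^2\sum_sg_s^{-2}$. With the scalar octets at mass $f$, one-loop matching~\cite{matching} gives
\begin{align}
\frac{8\pi^2}{g_c^2(f)}={}&\sum_s\Big(x_s-b_s\ln\frac{\mu_s}{f}\Big)-3\nonumber\\
&+\frac{21}{4}\ln\Big(\prod_sg_s^2\sum_sg_s^{-2}\Big).
\label{eq:match}
\end{align}
The benchmark yields $78.9-3+49.7=125.6$. After QCD running, two vector-like quarks lie near 16~TeV and four near 19~TeV. Evolving $\alpha_s(m_t)=0.108$ up through these thresholds gives $58.2+113.8-46.5=125.5$. This agreement is what fixes $m_k$ and motivates seven sites.

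Higher order corrections to the magnitudes in Eqs.~(\ref{eq:r}) and (\ref{eq:match}) can be sizable, but free parameters absorb them. A factor of ten in one $\kappa_s$ shifts $x_s$ by about three, and a mismatch of ten units in \Eq{eq:match} is compensated by a factor of four in $m_k$. All sites stay asymptotically free above $m_\chi$. The Abelian couplings remain perturbative up to $\Lambda$ for $g_X\lesssim0.02$.

\head{Corrections from the CKM Phase.}
The three generation baryon numbers and the six vector rotations of $(D_s,D_s^c)$ are symmetries of \Eq{eq:L} without color anomalies. We call them vector symmetries. They remove all phases in \Eq{eq:Bsize} but one, so every CP-odd effect of $B$ is proportional to
\beq
\mathcal{J}=\mI[B_{22}B_{33}B_{23}^*B_{32}^*].
\eeq
The factorization above implies $\mI[G_{12}G_{23}G_{31}]=R_{11}^2R_{22}\,\mI[R_{12}R_{23}R_{13}^*]$. The left side has magnitude $J/(y_d^4y_s^2)$ at leading order, where $J\simeq3\times10^{-5}$ is the Jarlskog invariant. Using \Eq{eq:fit} and $R_{11}\simeq1/y_d$,
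\beq
|\mathcal{J}|/M^4\simeq J\,y_b^2/\lambda_1^2\simeq1.5\times10^{-7}.
\eeq
There are three ways for $\mathcal{J}$ to enter $\tq$. Symmetry fixes the order at which each begins, and we estimate the coefficients by power counting.

The matching at the scale $f$, including the instantons, is analytic in $B$. Its CP-odd part therefore starts at $\mathcal{J}/f^4\sim10^{-28}$. Insertions of $B$ can replace the Higgs loops in $m_2$ and $m_3$, which enhances this by at most $(6\pi^2/\lambda_2\lambda_3)^2$. The result is $\Delta\tq\lesssim10^{-18}$. In Ref.~\cite{AH}, by contrast, the CKM phase resides in Yukawa couplings at the instanton scale, and there is no power suppression.

Operators generated at the scale $f$ can also be closed by loops at the scale $M$. This gives $\Delta\tq\lesssim\mathcal{J}/(16\pi^2f^2M^2)\sim10^{-20}$.

Finally, there are loops of the renormalizable theory below $f$, for which we follow Ref.~\cite{VV}. Diagonalize the heavy quark masses, and let $\mathcal{Y}$ be the $3\times9$ down quark Yukawa matrix and $H_u={\rm diag}(y_u^2,y_c^2,y_t^2)$. The fields $u^c$, $D$ and the light down antiquarks each appear in a single non-gauge term, so corrections to those terms are multiplicative. Hence $\Delta\tq$ is a power series in the Yukawa couplings, with real functions of the heavy masses as coefficients. Let $A=\mathcal{Y}^\dagger\mathcal{Y}$. Through fourth order, the invariants are built from $A_{aa}$, $|A_{ab}|^2$, $(\mathcal{Y}^\dagger H_u\mathcal{Y})_{aa}$ and traces of powers of $H_u$, all of which are real. A phase first appears at sixth order, that is at three loops, and requires at least four powers of $\mathcal{Y}$. With $\lambda_{1,2}\simeq0.16$ at the scale $M$,
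\beq
\Delta\tq\lesssim\frac{\lambda_{1,2}^4}{(16\pi^2)^3}\,\frac{|\mathcal{J}|}{M^4}\sim2\times10^{-17}.
\eeq
The two-loop terms suppressed by $v^2/M^2$~\cite{VV} fall below this estimate because $M\gg4\pi v$. The total effect of the CKM phase is thus estimated to be less than $10^{-16}$.

\head{Higher Dimensional Operators.}
We next go through the remaining Planck suppressed operators, counting dimension in light fields only. Constant shifts of the couplings in \Eq{eq:L} or of the $\theta_s$, such as those from $|S|^2/\Lambda^2$, are harmless because these couplings were arbitrary to begin with.

Consider first operators of dimension five or less that contain $u_1^c$ or $D^c_s$. Apart from $m_u^H$, the only one containing $u_1^c$ is $q_2\Sigma_{12}^\dagger u_1^cH$, whose size $\xi\epsilon^8$ is negligible. Since $X(DD^c)\geq7$ and $X(qD^c)\geq5$, the others give masses $|\delta m|\lesssim\max(\epsilon^8\Lambda,\epsilon^6f)\simeq10^{-15}\GeV$ and $qD^cH^\dagger$ couplings $|\delta|\lesssim\epsilon^5$. These replace $\det m$ in \Eq{eq:Md} by
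\beq
\det\left(m+\delta m-B\lambda^{-1}\delta\right).
\eeq
The last term is of order $10^{-16}\GeV$ or less. Dividing by the smallest mass, $m_2$, gives $\Delta\tq\sim10^{-15}$.

Among the other quark and scalar operators, none of dimension five respects the vector symmetries. Five scalars cannot form an invariant, and a bilinear $q_iu_i^c$ or $q_id_i^c$ needs one Higgs field, which leaves one boson unpaired. The operators that do occur are Yukawa couplings between sites and $Dd^c$ terms with two bosons. Their size is at most $\xi\epsilon^2\simeq4\times10^{-18}$. They enter $\tq$ only together with a second insertion that breaks the vector symmetries, and are negligible.

The main effect, other than $m_u^H$, comes from dimension six operators in the instanton background~\cite{BGP}. The largest is due to $c\,(q_2u_2^c)(q_2d_2^c)/\Lambda^2$, which competes with the Higgs loop in $m_2$. The size distribution gives $\langle\rho^{-2}\rangle_s=4\pi^2\ell_sf^2/(a_s-1)$, and the ratio of the two integrals in \Eq{eq:overlap} then yields
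\beq
|\Delta\tq|=\frac{12}{5}\,\frac{|\mI[c]|\,\langle\rho^{-2}\rangle_2}{y_c\lambda_2\,\Lambda^2}\simeq3\times10^{-13}\,|\mI[c]| .
\label{eq:dim6}
\eeq
The same operator on site 3 gives $5\times10^{-14}$. Dipole operators and corrections to the Yukawa vertices involve only one inverse Yukawa coupling, and bosonic operators none. We estimate them to be below $10^{-13}$. The neutral operators $(D_2D_2^c)(D_kD_k^c)^\dagger/\Lambda^2$ act through the condensate $|\langle D_kD_k^c\rangle|=3m_k\langle\rho^{-2}\rangle_k/4\pi^2$ implied by \Eq{eq:thooft}, and give $10^{-14}$ each. Dimension six operators that break a vector symmetry need an insertion of $B$, and give at most $\xi^2M/m_2\sim10^{-14}$. Operators of higher dimension cost further powers of $\xi\simeq8\times10^{-10}$.

\head{Neutron Electric Dipole Moment.}
For generic coefficients, the dominant source of $\tq$ is therefore the bare up quark mass. Eliminating $\epsilon$ from \Eq{eq:mnumu},
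\beq
\tq\simeq\frac{\mI[c_u]}{|c_\nu|^{4/3}}\,\frac{1}{y_u}\left(\frac{m_\nu}{v}\right)^{4/3}\simeq6\times10^{-12}\,\frac{\mI[c_u]}{|c_\nu|^{4/3}} .
\label{eq:main}
\eeq
The largest correction, \Eq{eq:dim6}, is about $5\%$ of this. Neither $\Lambda$ nor the instanton normalization appears in \Eq{eq:main}, since they have been traded for the measured $m_\nu$ and $y_u$. The exponent $4/3$ is a ratio of the gauge charges we have chosen. The corresponding exponent in Ref.~\cite{Carena} is one.

The experimental bound now reads
\beq
|\mI[c_u]|\lesssim6\,|c_\nu|^{4/3},
\eeq
in place of \Eq{eq:old}. Here $c_u$ is evaluated at the instanton scale. Gauge running from $\Lambda$ enhances it by about three, so a unit coefficient with a maximal phase is allowed at either scale. With the lattice result of Ref.~\cite{Blum},
\beq
|d_n|\simeq3\times10^{-27}\,e~{\rm cm}\;\frac{|\mI[c_u]|}{|c_\nu|^{4/3}}\left(\frac{m_\nu}{0.05~{\rm eV}}\right)^{4/3}.
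\eeq
The sum rule coefficient used in Ref.~\cite{Carena} gives half this value. Both lie below the present limit and above the $10^{-27}\,e$~cm design sensitivity of n2EDM~\cite{n2EDM}.

The model has further consequences. Neutrinos are Dirac particles, and the lightest has a negligible mass of order $\epsilon^6v$. The six vector-like quarks decay through their mixing with SM quarks. In the benchmark they induce a nearly real $\bar sdZ$ coupling of relative size $|V_{us}|\lambda_1^2v^2/M^2\simeq7\times10^{-7}$, roughly a $10\%$ effect on the $K^+\to\pi^+\nu\bar\nu$ amplitude. The heavy gluons lie above the scales probed by kaon mixing~\cite{UTfit}. The $\chi$ sector contains stable states, so the Universe must not reheat to temperatures near $m_\chi$.

We close with the limitations of the result. The accidental CP symmetry, the tree-level flavor solution and the selection rules are exact. The instanton magnitudes are leading order semiclassical results, and the sizes of the loop corrections are power counting estimates. The model has a large field content and does not explain the flavor hierarchies. We have also not stabilized the scalar hierarchy $v\ll f\ll\langle S\rangle$, whose analogue Ref.~\cite{Carena} partly addressed with supersymmetry. Given these scales, no phase has to be adjusted and no symmetry beyond gauge invariance is needed to satisfy \Eq{eq:bound}.

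\end{document}
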